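\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Teichm\"uller's displacement theorem]{A short proof of Teichm\"uller's displacement theorem for Gromov hyperbolic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Teichm\"uller's problem, quasiconformal map, Gromov product, quasihyperbolic metric, uniformly perfect set.}

\begin{abstract}
Zhou and Rasila proved that a quasiconformal self-map of a Gromov hyperbolic domain which fixes a uniformly perfect Gromov boundary pointwise moves every point a bounded quasihyperbolic distance. We prove this by a direct computation with Gromov products. Beyond basic properties of these products and of the quasihyperbolic metric, the only input is the Gehring--Osgood distortion inequality. The proof uses no uniformization, Morse lemma or ideal triangles, and it obtains the starlikeness it needs from a path with at most two straight pieces.
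\end{abstract}

\maketitle

\section{Introduction and main results}

How far can a $K$-quasiconformal self-map of a domain $D\subsetneq\R^n$ move a point if it fixes the boundary? The question goes back to Teichm\"uller \cite{T}, who treated it in the plane. Estimates in higher dimensions can be found in \cite{Vu,VZ}, and for hyperbolic space in \cite{BCMT}.

Zhou and Rasila \cite{ZR} answered it for \emph{$\delta$-hyperbolic domains}, those whose quasihyperbolic metric $k_D$ is $\delta$-hyperbolic. A quasiconformal self-map $f$ of such a domain induces a map $\partial f$ of the Gromov boundary $\partial^*D$. Write
$$\mathcal T_K^*(D)=\big\{f:D\to D\;\big|\; f\text{ is $K$-quasiconformal and onto},\ \partial f=\id_{\partial^*D}\big\}.$$
Our purpose is to give a short proof of their theorem \cite[Theorem 1.2]{ZR}, in the following form. The definitions are recalled in Section \ref{sec-2}.

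\begin{thm}\label{thm-1}
Fix $n\ge2$, $\delta\ge0$, $C>1$ and $K\ge1$. Suppose that
\begin{enumerate}
\item the domain $D\subsetneq\R^n$ is $\delta$-hyperbolic,
\item $\partial^*D$ is $C$-uniformly perfect in a visual metric with parameter $\varepsilon$,
\item $f$ belongs to $\mathcal T_K^*(D)$.
\end{enumerate}
Then every $x\in D$ satisfies
$$k_D(x,f(x))\le L:=\frac{2\lambda}{\varepsilon}\log(2C)+c,$$
where $\lambda=\lambda(n,K)$ and $c=c(n,\delta,K)$.
\end{thm}

\begin{rem}
The bound is independent of the base point of the visual metric. When $\varepsilon$ is fixed in terms of $\delta$, it has the form $L(n,\delta,C,K)$ stated in \cite{ZR}. The parameter $\varepsilon$ is suppressed in that statement, although it enters the proof through \cite[Lemma 2.3(g)]{ZR}. Remark \ref{rem-eps} shows that the dependence on $\varepsilon$ cannot be removed.
\end{rem}

The original proof passes to the uniformization of Bonk, Heinonen and Koskela \cite{BHK} and shows that $f$ becomes quasisymmetric there. Versions for quasi-isometries of abstract hyperbolic spaces appear in \cite{ZPR,ZPL,LZ}, and for Morse boundaries in \cite{HL}. The simplest earlier proof that we know is that of Liang and Zhou \cite[Proposition 3.1]{LZ}, who show that each point is a coarse centre of an ideal triangle. Applied to domains, it rests on three further results: the rough starlikeness of $(D,k_D)$, the Morse lemma for quasigeodesic lines, and a bound for the diameter of the set of centres of an ideal triangle.

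We quote none of these. Centres are replaced by a comparison of $x$ and $f(x)$ with the base point, which uses only two fixed points of $\partial f$. What we need of the other two results follows from one short induction, Lemma \ref{lem-chain}.

\begin{rem}
Iterating the four-point inequality along a chain, as in Lemma \ref{lem-chain}, is a standard device. The conclusions of Lemmas \ref{lem-map} and \ref{lem-escape} are known, and our contribution to them lies in the proofs. The first is contained in \cite[Proposition 5.5]{BS}. The second is a form of rough starlikeness, established in \cite{BHK} and \cite[Theorem 3.22]{Va05a} through an analysis of annulus points and arc points. The two boundary points in Subsection \ref{sec-end} play the role of the line in Shchur's condition of geodesic richness \cite{Sh}, which was related to uniform perfectness in \cite{LZ}. The symmetry between $f$ and $f^{-1}$ is also used in \cite{ZR}.
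\end{rem}

For completeness we also reprove the companion result \cite[Theorem 1.1]{ZR} on the distance ratio metric $j_D$. The argument keeps the outline of \cite{ZR}, with the Gehring--Osgood inequality in place of quasisymmetry. Here closures and boundaries are taken in $\R^n\cup\{\infty\}$.

\begin{thm}\label{thm-2}
Fix $n\ge2$, $C>1$ and $K\ge1$. Suppose that
\begin{enumerate}
\item the boundary of the domain $D\subsetneq\R^n$ is $C$-uniformly perfect in the chordal metric,
\item $f$ is a self-homeomorphism of $\overline D$ which is $K$-quasiconformal in $D$ and fixes each point of $\partial D$.
\end{enumerate}
Then $j_D(x,f(x))\le c(n,K)(1+\log C)$ for every $x\in D$.
\end{thm}

Section \ref{sec-2} collects the background and proves the chain lemma. Theorem \ref{thm-1} is proved in Section \ref{sec-3}. Theorem \ref{thm-2} is proved, independently, in Section \ref{sec-4}.

\section{Preliminaries and auxiliary results}\label{sec-2}

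\subsection{Notation}
The symbol $O(1)$ stands for a quantity whose absolute value is bounded in terms of $n$, $\delta$ and $K$ alone. Balls $B(a,r)$ are open. A metric space $X$ is \emph{$C$-uniformly perfect} if $B(a,r)\setminus B(a,r/C)\ne\emptyset$ whenever $a\in X$, $r>0$ and $B(a,r)\neq X$.

\subsection{The quasihyperbolic metric}
Put $d(z)=\dist(z,\R^n\setminus D)$. The metric $k=k_D$ is the length metric on $D$ with line element $|dz|/d(z)$. It is geodesic \cite[Lemma 1]{GO}, and by \cite[Lemma 2.1]{GP},
\begin{equation}\label{eq-j}
k(y,z)\ge j_D(y,z):=\log\Big(1+\frac{|y-z|}{\min\{d(y),d(z)\}}\Big).
\end{equation}
In particular, $k$ is unbounded. We use the following form of the Gehring--Osgood inequality, which takes into account that the inverse of a quasiconformal map is quantitatively quasiconformal.

\begin{thm}[{\cite[Theorem 3]{GO}}]\label{thm-GO}
There is $\lambda=\lambda(n,K)\ge1$ with the following property. If $f$ is a $K$-quasiconformal map of a domain $D\subsetneq\R^n$ onto itself and $g\in\{f,f^{-1}\}$, then for all $y,z\in D$,
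$$k(y,z)/\lambda-1\le k(g(y),g(z))\le\lambda k(y,z)+\lambda.$$
\end{thm}

\subsection{Gromov products}
For the facts in this subsection see \cite[Chapter III.H]{BrHa} and \cite[Section 5]{Va05b}. The Gromov product is
$$(p|q)_o=\tfrac12\big(k(o,p)+k(o,q)-k(p,q)\big).$$
It lies between $k(o,p)-k(p,q)$ and $k(o,p)$, and it changes by at most $k(o,o')$ when $o$ is replaced by $o'$. The domain $D$ is $\delta$-hyperbolic if each side of a geodesic triangle lies within distance $\delta$ of the union of the other two. We use this only through the \emph{four-point inequality}: for some $\Delta=\Delta(\delta)>0$,
\begin{equation}\label{eq-4}
(p|q)_o\ge\min\{(p|z)_o,(z|q)_o\}-\Delta .
\end{equation}

A sequence $\{p_i\}$ is a \emph{Gromov sequence} if $(p_i|p_j)_o\to\infty$ as $i,j\to\infty$. The boundary $\partial^*D$ consists of these sequences, with $\{p_i\}$ and $\{q_i\}$ identified when $(p_i|q_i)_o\to\infty$. For $p,q\in D^*=D\cup\partial^*D$ one sets $(p|q)_o=\inf\liminf_i(p_i|q_i)_o$. The infimum is over all representing sequences, and a point of $D$ is represented by the constant sequence. Then \eqref{eq-4} holds for $p,q,z\in D^*$, and any representing sequences satisfy
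$$(p|q)_o\le\liminf_i(p_i|q_i)_o\le\limsup_i(p_i|q_i)_o\le(p|q)_o+2\Delta.$$
Hence, for $w,z\in D$ and distinct $\xi,\eta\in\partial^*D$,
\begin{align}
(z|\xi)_w&=k(w,z)-(w|\xi)_z+O(1),\label{eq-id1}\\
(\xi|\eta)_z&=(\xi|\eta)_w+k(w,z)-(z|\xi)_w-(z|\eta)_w+O(1),\label{eq-id2}
\end{align}
because both formulas hold without error for $\xi,\eta\in D$.

By a \emph{visual metric} with base point $w\in D$ and parameter $\varepsilon>0$ we mean any metric $\rho$ on $\partial^*D$ such that
\begin{equation}\label{eq-vis}
\tfrac12e^{-\varepsilon(\xi|\eta)_w}\le\rho(\xi,\eta)\le e^{-\varepsilon(\xi|\eta)_w}.
\end{equation}
This includes all the visual metrics of \cite{ZR}.

\subsection{A chain lemma}
The next lemma says that a path which recedes from $o$ at a linear rate looks small from $o$.

\begin{lem}\label{lem-chain}
Let $D$ be $\delta$-hyperbolic, $o\in D$, $A\in\R$ and $\mu\ge1$, and let $I$ be an interval containing $0$. Suppose that $\gamma:I\to D$ satisfies
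$$k(\gamma(s),\gamma(t))\le\mu|s-t|+\mu\quad\text{and}\quad k(o,\gamma(t))\ge A+|t|/\mu$$
for all $s,t\in I$. Then $(\gamma(s)|\gamma(t))_o\ge A-c_\mu$ for all $s,t\in I$, where $c_\mu=\mu^2\Delta+\mu+2\Delta$.
\end{lem}

\begin{proof}
Put $B=A-\mu^2\Delta-\mu$. By \eqref{eq-4} it suffices to show that $(\gamma(0)|\gamma(t))_o\ge B-\Delta$, and by symmetry we may take $t\ge0$. Let $N=\lceil t/(\mu\Delta)\rceil$, let $z_i=\gamma(i\mu\Delta)$ for $0\le i<N$, and let $z_N=\gamma(t)$. For $i<N$,
$$(z_i|z_{i+1})_o\ge k(o,z_i)-k(z_i,z_{i+1})\ge B+i\Delta.$$
The inequality $(z_i|z_N)_o\ge B+(i-1)\Delta$ holds for $i=N$, since $k(o,z_N)\ge A+t/\mu$. By \eqref{eq-4} it passes from $i+1$ to $i$. The case $i=0$ is the assertion.
\end{proof}

\section{Proof of Theorem \ref{thm-1}}\label{sec-3}

Let $D$ and $f$ be as in the theorem, and let $\lambda$ be given by Theorem \ref{thm-GO}. We apply Lemma \ref{lem-chain} first to the image of a geodesic and then to an explicit path.

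\subsection{The effect of $f$ on Gromov products}

\begin{lem}\label{lem-map}
If $y=f(x)$ or $x=f(y)$, then for all $\xi,\eta\in\partial^*D$,
$$(\xi|\eta)_y\le\lambda(\xi|\eta)_x+O(1).$$
\end{lem}

\begin{proof}
Let $g\in\{f,f^{-1}\}$ and $p,q,z\in D$. Parametrize a geodesic $\sigma$ from $p$ to $q$ by arc length on $[-(z|q)_p,(z|p)_q]$. For $t\le0$,
$$k(z,\sigma(t))\ge k(z,p)-k(p,\sigma(t))=(p|q)_z+|t|,$$
and the same bound follows for $t\ge0$ by using $q$. By Theorem \ref{thm-GO}, Lemma \ref{lem-chain} applies to $g\circ\sigma$ with $o=g(z)$, $\mu=\lambda$ and $A=(p|q)_z/\lambda-1$. It gives
\begin{equation}\label{eq-map}
(p|q)_z\le\lambda\,(g(p)|g(q))_{g(z)}+\lambda(1+c_\lambda).
\end{equation}
Thus $f$ and $f^{-1}$ preserve Gromov sequences and their equivalence. They induce mutually inverse maps of $\partial^*D$, so both induce the identity.

Now choose $g$ with $g(y)=x$, and let $\{p_i\}\in\xi$ and $\{q_i\}\in\eta$. The sequences $\{g^{-1}(p_i)\}$ and $\{g^{-1}(q_i)\}$ also represent $\xi$ and $\eta$. Apply \eqref{eq-map} to them with $z=y$, let $i\to\infty$, and take the infimum over $\{p_i\}$ and $\{q_i\}$.
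\end{proof}

\subsection{Escaping to the boundary}

\begin{lem}\label{lem-escape}
There is $\kappa=\kappa(\delta)>0$ such that for every $x\in D$ and $v\in D^*$, some $\xi\in\partial^*D$ satisfies $(v|\xi)_x\le\kappa$.
\end{lem}

\begin{proof}
Put $h=6(c_{12}+\Delta+2)$, with $c_{12}$ from Lemma \ref{lem-chain}. Suppose first that $v\in D$ and $k(x,v)\ge h$. Let $o$ be the point at distance $h$ from $x$ on a geodesic from $x$ to $v$, and translate so that $o=0$. Then $|x|\ge d(o)/2$, for otherwise the segment from $o$ to $x$ would have quasihyperbolic length less than $1$.

Starting at $x$, we move straight away from $o$ until the boundary is relatively close, and then straight towards the boundary. Precisely, let
$$\tau=\inf\{t\ge0\mid d(e^tx)\le e^t|x|/2\}\in[0,\infty],$$
and put $\gamma(t)=e^tx$ for finite $t\in[0,\tau]$. If $\tau<\infty$, choose a boundary point $b$ nearest to $u=e^\tau x\in D$, and put
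$$\gamma(\tau+s)=b+e^{-s}(u-b),\qquad s\ge0.$$
The quasihyperbolic speed $|\gamma'|/d(\gamma)$ is at most $2$ on the first piece. It equals $1$ on the second, where $d(\gamma(\tau+s))=e^{-s}d(u)$.

On the first piece, \eqref{eq-j} gives $k(o,\gamma(t))\ge t-\log2$. On the second, the point $z=\gamma(\tau+s)$ has $|z|\ge|u|-d(u)\ge|u|/2\ge d(u)$, so \eqref{eq-j} gives both
$$k(o,z)\ge\log\frac{|z|}{d(o)}\ge\tau-\log4\quad\text{and}\quad k(o,z)\ge\log\frac{|z|}{d(z)}\ge s.$$
Hence $k(o,\gamma(t))\ge t/2-1$ for all $t\ge0$. The speed bound also gives $k(o,\gamma(t))\ge h-2t$. Averaging these two estimates with weights $5/6$ and $1/6$, we get
$$k(o,\gamma(t))\ge h/6-1+t/12.$$
Lemma \ref{lem-chain}, applied to $t\mapsto\gamma(m+t)$ with $\mu=12$, now yields
$$(\gamma(s)|\gamma(t))_o\ge\Delta+1+m/12\qquad\text{for } s,t\ge m\ge0.$$
So $\{\gamma(i)\}$ represents a point $\xi\in\partial^*D$, and $(x|\xi)_o>\Delta$. As $(x|v)_o=0$, inequality \eqref{eq-4} forces $(v|\xi)_o\le\Delta$. Therefore $(v|\xi)_x\le h+\Delta$.

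Since $k$ is unbounded, this shows in particular that $\partial^*D\ne\emptyset$. If $k(x,v)<h$, then any $\xi$ satisfies $(v|\xi)_x<h$. Finally, if $v\in\partial^*D$, choose $v'\in D$ with $(v'|v)_x>h+2\Delta$, and then $\xi$ with $(v'|\xi)_x\le h+\Delta$. By \eqref{eq-4}, $(v|\xi)_x\le h+2\Delta=:\kappa$.
\end{proof}

\subsection{The displacement estimate}\label{sec-end}
Let $\rho$ be the given visual metric, let $w$ be its base point, and put $R=\varepsilon^{-1}\log(2C)$. Take a point and its image under $f$, and name them $x,y$ in such an order that
$$k(w,y)\le k(w,x)=:r.$$

By Lemma \ref{lem-escape} there are $\xi,\zeta\in\partial^*D$ with $(w|\xi)_x\le\kappa$ and $(\xi|\zeta)_w\le\kappa$. By \eqref{eq-vis}, the point $\zeta$ lies outside the $\rho$-ball about $\xi$ of radius $t=\frac12e^{-\varepsilon(r+\kappa)}$. Uniform perfectness therefore provides $\eta$ with $t/C\le\rho(\xi,\eta)<t$, and \eqref{eq-vis} turns this into
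$$r+\kappa\le(\xi|\eta)_w\le r+\kappa+R.$$

By \eqref{eq-id1} we have $(x|\xi)_w\ge r-O(1)$, and then $(x|\eta)_w\ge r-O(1)$ by \eqref{eq-4}. So \eqref{eq-id2} with $z=x$ gives $(\xi|\eta)_x\le R+O(1)$, and Lemma \ref{lem-map} gives
$$(\xi|\eta)_y\le\lambda R+O(1).$$
Next use \eqref{eq-id2} with $z=y$. Since $(y|\eta)_w\le k(w,y)$,
$$(y|\xi)_w\ge(\xi|\eta)_w-(\xi|\eta)_y-O(1)\ge r-\lambda R-O(1).$$
Together with $(x|\xi)_w\ge r-O(1)$ and \eqref{eq-4}, this shows that $(x|y)_w\ge r-\lambda R-O(1)$. Consequently,
$$k(x,y)=k(w,x)+k(w,y)-2(x|y)_w\le2\lambda R+O(1),$$
which proves Theorem \ref{thm-1}.\qed

\begin{rem}\label{rem-eps}
No bound can be uniform as $\varepsilon\to0$. The plane annuli $D_T=\{e^{-T}<|z|<e^T\}$, $T\ge1$, are uniform domains with a common constant. By \cite[Theorem 3.6]{BHK} they are $\delta$-hyperbolic with a common $\delta$, and $\partial^*D_T$ is identified with the two boundary circles. Given $T$ and $w$, take $\varepsilon$ so small that, by \eqref{eq-vis}, each circle has visual diameter at least $1/3$. The circles are connected and the whole boundary has diameter at most $1$, so it is $7$-uniformly perfect. Consider the radial map which acts on $\log|z|$ affinely on $[-T,0]$ and on $[0,T]$, fixing $\pm T$ and sending $0$ to $T/2$. It belongs to $\mathcal T_3^*(D_T)$, and by \eqref{eq-j} it moves the point $1$ a distance at least $T/2$.
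\end{rem}

\section{Proof of Theorem \ref{thm-2}}\label{sec-4}

We first recall why the extension $F$ of $f$ by the identity, a homeomorphism of $\R^n$, is quasiconformal. We use the equivalence of the metric and analytic definitions \cite[Sections 32 and 34]{Va71}. Each coordinate $u$ of $F-\id$ is continuous and vanishes off $D$. Moreover $\nabla u\in L^n(D\cap B)$ for every ball $B$, because $|f'|^n\le K^{n-1}|J_f|$ almost everywhere and $F(B)$ is bounded. For $s>0$ the truncation $\operatorname{sgn}(u)(|u|-s)_+$ vanishes near $\R^n\setminus D$, so it lies in $W^{1,n}_{\rm loc}(\R^n)$. Letting $s\to0$ shows that $F\in W^{1,n}_{\rm loc}$, with $F'$ equal to the identity almost everywhere off $D$. Thus $F$ is quasiconformal with a constant depending only on $n$ and $K$.

Let $x\in D$. Passing to $f^{-1}$ if necessary, we may assume that $r:=d(x)\le d(f(x))$. Choose $a\in\partial D$ with $|x-a|=r$, and put $t=7C$. We claim that some $b\in\partial D$ satisfies $r/t\le|b-a|\le rt$.

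If not, this annulus splits $\partial D$ into an inner compact part $E_0\ni a$ and an outer compact part $E_1$. The latter is nonempty, because the ray from $x$ directed away from $a$ meets $\partial D$, possibly at $\infty$. Let $p_0\in E_0$ and $p_1\in E_1$ realize the distance $s$ between these sets in the chordal metric $q$. Uniform perfectness gives $p_i'\in\partial D$ with $s/C\le q(p_i,p_i')<s$, and necessarily $p_i'\in E_i$. Chordal and Euclidean cross ratios agree, so, with the usual convention at $\infty$,
$$\frac1{3C^2}\le\frac{|p_0-p_0'|\,|p_1-p_1'|}{|p_0-p_1|\,|p_0'-p_1'|}\le\frac{8r}{t}\Big(\frac1{|p_1-a|}+\frac1{|p_1'-a|}\Big)\le\frac{16}{49C^2}.$$
This contradiction proves the claim.

Let $G=\R^n\setminus\{a\}$. A circular arc centred at $a$ followed by a radial segment shows that $k_G(x,b)\le\pi+\log t$. The map $F$ sends $G$ onto itself and fixes $b$. Hence \eqref{eq-j} and Theorem \ref{thm-GO}, both applied in $G$, give
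\begin{align*}
j_D(x,f(x))&=\log\Big(1+\frac{|x-f(x)|}{|x-a|}\Big)\le k_G(x,b)+k_G(F(b),F(x))\\
&\le c(n,K)(1+\log C).
\end{align*}
This proves Theorem \ref{thm-2}.\qed

\end{document}
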